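\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\arabic*)}}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{step}{Step}

\DeclareMathOperator{\ex}{ex}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\CL}{C_L^{(4)}}
\newcommand{\Godd}{G^{\mathrm{odd}}}
\newcommand{\eopt}{e^{\mathrm{opt}}}
\newcommand{\z}{\mathbf z}

\title{A Short Proof of the Tur\'an Density of 4-Uniform Tight Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sankar proved that the 4-uniform tight cycle $\CL$ has Tur\'an density $1/2$ whenever $L$ is sufficiently large and not divisible by 4. We give a short elementary proof, valid for $L\geq 24000$. It is an induction on the number of vertices, driven by one inequality for 3-graphs, and it needs no stability theorem and no computer calculation. From the case of near equality we also recover Sankar's exact description of the largest 4-graphs with no homomorphic copy of $\CL$.
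\end{abstract}

\section{Introduction}

For an $r$-uniform hypergraph (or \emph{$r$-graph}) $F$, the \emph{Tur\'an number} $\ex(n,F)$ is the largest size of an $n$-vertex $r$-graph with no copy of $F$, and the \emph{Tur\'an density} is $\pi(F)=\lim_{n\to\infty}\ex(n,F)/\binom nr$. The Erd\H os--Stone--Simonovits theorem gives $\pi(F)$ for every graph, but few values are known when $r\geq 3$; see the survey \cite{Ke11}.

Tight cycles have seen much recent progress. The \emph{tight cycle} $C_L^{(r)}$ has $L>r$ cyclically ordered vertices, and its edges are the sets of $r$ consecutive vertices. If $r\mid L$, it is $r$-partite and has Tur\'an density 0 \cite{Er64}. Kam\v cev, Letzter, and Pokrovskiy \cite{KLP24} proved that $\pi(C_L^{(3)})=2\sqrt3-3$ for large $L$ not divisible by 3, and computer-assisted arguments have since reached all such $L\geq 5$ (see \cite{BLLP25,DLPV26}). Sankar \cite[Theorem 1.1]{Sa26} solved the problem for long cycles in uniformity 4. We give a simpler proof of that theorem, with an explicit bound on the length.

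\begin{theorem}\label{thm:density}
If $L\geq 24000$ and $4\nmid L$, then $\pi(\CL)=\frac12$.
\end{theorem}

For $L\equiv 2\pmod 4$, Chen, Hou, Liu, Zhang, and Zhao \cite{CHLZZ26} obtained the same conclusion for all $L\geq 10$ from a computer-generated flag algebra certificate. For odd $L$, we know of no earlier proof other than Sankar's.

The construction behind the lower bound is the \emph{complete oddly bipartite} 4-graph $\Godd(A,B)$. Its vertex set is the disjoint union of $A$ and $B$, and its edges are the 4-sets that meet $A$ in one or three vertices. We write $\eopt(n)=(1+o(1))n^4/48$ for the largest size of such a 4-graph on $n$ vertices.

\subsection{Hypergraph homomorphisms}

A \emph{homomorphism} $F\to G$ is a map $V(F)\to V(G)$ sending every edge onto an edge. If none exists, then $G$ is \emph{$F$-hom-free}. Theorem~\ref{thm:density} follows by supersaturation from the next bound, which holds for every $n$.

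\begin{theorem}\label{thm:hom}
If $L\geq 24000$, then every $\CL$-hom-free 4-graph on $n$ vertices has at most $n^2(n-1)^2/48$ edges.
\end{theorem}

Sankar also proved an exact result \cite[Corollary 6.2]{Sa26}. We do not need it for Theorem~\ref{thm:density}, but our method gives a short proof of it too.

\begin{theorem}\label{thm:exact}
There is an absolute constant $n_0$ with the following property. If $n\geq n_0$, $L\geq 24000$, and $4\nmid L$, then the maximum size of an $n$-vertex $\CL$-hom-free 4-graph is $\eopt(n)$, and only complete oddly bipartite 4-graphs attain it.
\end{theorem}

\subsection{Relation to the original proof}

The proof in \cite{Sa26} starts by forbidding a whole residue class of cycle lengths. The resulting 4-graphs are described through the subgroups of $S_4$, and their density is bounded by a four-variable optimization. Passing to a single length $L$ costs $O(L^{-1/4}n^4)$ edges. This loss is recovered by a stability theorem followed by a long cleaning argument.

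We make two changes. First, we delete edges only inside the link of one vertex. Each deleted edge is charged to a pair that is left uncovered, and our count has enough room to pay for all such pairs. So there is no loss to recover, and the only groups we meet are subgroups of $S_3$. Second, we count some non-edges of the link (Lemma~\ref{lem:ineqs}(4)). Completing a square then replaces the optimization.

Several ingredients come from earlier work. The groups $\Gamma(e)$ below are Sankar's tight connectivity groups, and Lemmas~\ref{lem:cycle} and~\ref{lem:diameter} adapt \cite[Propositions 3.9 and 4.1]{Sa26}. The plan of choosing a vertex by averaging, coloring its link, and inducting is also from \cite{Sa26}, as are the bounds in Lemma~\ref{lem:ineqs}(2) and the first bound in (3). The red--blue coloring of pairs originates in \cite{KLP24}. The square we complete is modeled on the Cauchy--Schwarz argument of Falgas-Ravry and Vaughan \cite{FV12} for the inducibility of the three-vertex directed star. We prove all of these ingredients here; the only result we quote is a classical theorem of Erd\H os, used for supersaturation.

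\paragraph{Outline.} Section~\ref{sec:framework} describes the strategy and records two standard facts. Sections~\ref{sec:tokens} and~\ref{sec:density} prove Theorems~\ref{thm:density} and~\ref{thm:hom}. Theorem~\ref{thm:exact} is proved separately in Section~\ref{sec:exact}, and Section~\ref{sec:remarks} contains some remarks.

\section{Framework and Preliminaries}\label{sec:framework}

Place $r$ labeled tokens on the vertices of an edge of an $r$-graph, one on each. Such a \emph{placement} is the same as an ordered edge. A \emph{move} relocates at most one token, in such a way that the tokens again occupy an edge. Moves are reversible. An edge is \emph{$m$-flexible} if tokens placed on it can be permuted in any prescribed way using at most $m$ moves.

In a 4-graph $G$, the \emph{link} $\LL(w)$ is the 3-graph on $V(G)-w$ with edges $e-w$, for $w\in e\in E(G)$. Call $w$ a \emph{pivot} of $e$ if $e-w$ is $2000$-flexible in $\LL(w)$. For example, in a large balanced $\Godd(A,B)$, the pivot of an edge is the vertex that is alone on its side. The proof has three steps.

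\begin{step}[Lemma~\ref{lem:pivot}]
In a $\CL$-hom-free 4-graph, every edge has at most one pivot.
\end{step}

\begin{step}[Proposition~\ref{prop:link}]
A 3-graph in which at most a quarter of the edges are $2000$-flexible has density at most $\frac12$.
\end{step}

\begin{step}[Section~\ref{subsec:finish}]
By Step 1, the link of some vertex satisfies the hypothesis of Step 2. Remove that vertex and induct.
\end{step}

\subsection{Notation}

We write $e(G)=|E(G)|$. In an $r$-graph, the \emph{degree} $\deg(S)$ of a set $S$ is the number of edges containing it, and $S$ is \emph{covered} if $\deg(S)>0$. If $|S|=r-1$, the \emph{neighborhood} $N(S)$ is the set of vertices that extend $S$ to an edge. The \emph{density} of a family $\mathcal F$ of $k$-subsets of an $n$-set is $k!\,|\mathcal F|/n^k$. A \emph{tight walk} is a sequence of vertices in which any $r$ consecutive terms form an edge.

\subsection{Preliminaries}

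\begin{lemma}\label{lem:lower}
If $4\nmid L$, then $\Godd(A,B)$ is $\CL$-hom-free.
\end{lemma}

\begin{proof}
Suppose $(v_i)_{i\in\mathbb Z/L\mathbb Z}$ is a homomorphic image of $\CL$. Comparing consecutive edges shows that $v_i$ and $v_{i+4}$ are on the same side. Since $\gcd(4,L)$ divides 2, so are $v_i$ and $v_{i+2}$. Then $v_1v_2v_3v_4$ has an even number of vertices in $A$, a contradiction.
\end{proof}

A theorem of Erd\H os \cite{Er64} states that, for fixed integers $m,t$ and $\delta>0$ and all large $n$, every subset of $[n]^m$ of size at least $\delta n^m$ contains a product $V_1\times\dots\times V_m$ with all $|V_i|=t$. We use it in the usual way.

\begin{lemma}\label{lem:supersat}
Let $F$ be a 4-graph. If, for every $m$, all $F$-hom-free 4-graphs on $m$ vertices have at most $m^4/48$ edges, then $\pi(F)\leq\frac12$.
\end{lemma}

\begin{proof}
Given $\epsilon>0$, fix $m$ with $m^4/48\leq(\frac12+\epsilon)\binom m4$. Let $G$ have $n$ vertices and at least $(\frac12+2\epsilon)\binom n4$ edges, with $n$ large. At least $\epsilon\binom nm$ of its $m$-sets span more than $m^4/48$ edges. Hence $\Omega(n^m)$ ordered $m$-tuples of distinct vertices induce one and the same labeled 4-graph $F'$, which admits a homomorphism from $F$. By Erd\H os's theorem, $G$ contains a blowup of $F'$ with parts of size $|V(F)|$, and so it contains $F$.
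\end{proof}

\section{Moving Tokens}\label{sec:tokens}

\subsection{Flexible edges and pivots}

\begin{lemma}\label{lem:cycle}
If a 4-graph $G$ has a $6000$-flexible edge, then there is a homomorphism $\CL\to G$ for every $L\geq 24000$.
\end{lemma}

\begin{proof}
Let the edge be $x_1x_2x_3x_4$, and write $L=4m+k$ with $m\geq 6000$ and $0\leq k\leq 3$. As idle moves are allowed, there are placements $\z_0,\dots,\z_m$, each one move from the next, with $\z_0=x_{k+1}\cdots x_4x_1\cdots x_k$ and $\z_m=x_1x_2x_3x_4$. Since $\z_i$ and $\z_{i+1}$ differ in at most one coordinate, any four consecutive terms of the concatenation $\z_i\z_{i+1}$ are a rearrangement of $\z_i$ or of $\z_{i+1}$. Thus $x_1\cdots x_k\,\z_0\z_1\cdots\z_m$ is a tight walk. It has $L+4$ terms, and it begins and ends with $x_1x_2x_3x_4$, so its first $L$ terms give the homomorphism.
\end{proof}

\begin{lemma}\label{lem:pivot}
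If $L\geq 24000$, then each edge of a $\CL$-hom-free 4-graph has at most one pivot.
\end{lemma}

\begin{proof}
Suppose $u$ and $v$ are distinct pivots of $e$. Then every permutation of $e$ that fixes $u$ or $v$ can be realized in $2000$ moves. Any permutation of $e$ is a product of three of these. First, keeping $u$ fixed, ensure that the token destined for $u$ is not on $v$. Next, keeping $v$ fixed, put that token on $u$. Finally, keeping $u$ fixed, arrange the other three. So $e$ is $6000$-flexible, contrary to Lemma~\ref{lem:cycle}.
\end{proof}

\subsection{Components and cores}

Two edges of an $r$-graph are in the same \emph{component} if moves can carry the tokens from one to the other. Different components cover disjoint families of $(r-1)$-sets. The permutations of an edge $e$ that can be realized by moves form a group $\Gamma(e)$. If moves take $e$ to $e'$ by a bijection $\tau$, then $\Gamma(e')=\tau\Gamma(e)\tau^{-1}$. In particular, $|\Gamma(e)|$ is constant on each component.

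\begin{lemma}\label{lem:tip}
Suppose $\Gamma(e)$ fixes a vertex of $e$. Then each edge $e'$ in the component of $e$ can be assigned a vertex fixed by $\Gamma(e')$, called its \emph{tip}, so that the following holds. If two edges share $r-1$ vertices, then each shared vertex is the tip of both or of neither.
\end{lemma}

\begin{proof}
Mark the token on the fixed vertex of $e$. Given two sequences of moves from $e$ to $e'$, the first followed by the reverse of the second realizes an element of $\Gamma(e)$. Hence both bring the marked token to the same vertex of $e'$. Take this vertex as the tip; it is fixed by $\Gamma(e')$. The last assertion holds because the move between two such edges leaves the tokens on the shared vertices in place.
\end{proof}

The \emph{$q$-core} of an $n$-vertex $r$-graph is obtained as follows. While some covered $(r-1)$-set has degree at most $n/q$, delete the edges containing it and \emph{charge} them to it. Thus all deleted edges are charged to sets that are uncovered in the core, and each such set is charged at most $n/q$ times.

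\begin{lemma}\label{lem:diameter}
In a $q$-core, if one placement can be reached from another, then it can be reached in at most $2rq^{r-1}$ moves.
\end{lemma}

\begin{proof}
For a placement $\z$, let $R(\z)$ be the set of $(r-1)$-tuples that the first $r-1$ tokens can occupy after $r-1$ moves from $\z$. Moving these tokens in turn gives $|R(\z)|\geq(n/q)^{r-1}$. If $R(\z)$ meets $R(\z')$, then $\z$ and $\z'$ are at most $2r-1$ moves apart. So if $\z_0,\dots,\z_m$ is a shortest sequence between its ends, the sets $R(\z_0),R(\z_{2r}),R(\z_{4r}),\dots$ are disjoint. There are more than $m/(2r)$ of them, whence $m/(2r)<q^{r-1}$.
\end{proof}

\section{The Tur\'an Density of \texorpdfstring{$\CL$}{Tight Cycles}}\label{sec:density}

The following inequality is the heart of the proof.

\begin{proposition}\label{prop:link}
Let $H$ be a 3-graph on $n$ vertices in which at most a quarter of the edges are $2000$-flexible. Then $e(H)\leq n^3/12$.
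\end{proposition}

\subsection{Coloring the pairs of a 3-graph}

Let $H$ be any 3-graph on $n\geq 1$ vertices and let $H'$ be its 18-core. Call a component of $H'$ \emph{full}, \emph{cyclic}, or \emph{pointed} according as its groups $\Gamma(e)$ have order 6, order 3, or order at most 2. By Lemma~\ref{lem:diameter}, the edges of full components are $2000$-flexible, since $6\cdot 18^2\leq 2000$.

A subgroup of $S_3$ of order at most 2 fixes a point, so Lemma~\ref{lem:tip} assigns tips to the edges of pointed components. We call these edges \emph{cherries}. For each cherry $xyz$ with tip $z$, color $xy$ \emph{blue}, and color $xz$ and $yz$ \emph{red}, directed towards $z$. By Lemma~\ref{lem:tip}, cherries sharing a pair agree on its color and direction. Color the edges of full and cyclic components, and all pairs they cover, \emph{green}. We name the densities as follows.
\begin{itemize}[itemsep=0pt]
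\item The red, blue, and green pairs have densities $2\alpha$, $\beta$, and $\gamma$. We put $\sigma=2\alpha+\beta$.
\item The cherries, green edges, and deleted edges have densities $t_c$, $t_g$, and $t_0$. Thus $H$ has density $d=t_c+t_g+t_0$.
\item The edges of full components have density $t_f$, and the pairs they cover have density $\phi$.
\end{itemize}
Let $X(v)$, $Y(v)$, and $Z(v)$ be the blue degree, red outdegree, and red indegree of $v$, each divided by $n$. For a uniformly random vertex, $\E X=\beta$ and $\E Z=\alpha$.

\begin{lemma}\label{lem:ineqs}
The following inequalities hold.
\begin{enumerate}[itemsep=0pt]
\item $t_0\leq(1-\sigma-\gamma)/6$ and $t_g-t_f\leq(\gamma-\phi)/3$.
\item $t_c\leq 3\alpha\sqrt\beta$, $t_g\leq\gamma^{3/2}$, and $t_f\leq\phi^{3/2}$.
\item $t_c\leq 3\E[XY]$ and $\E[X^2]\leq\beta-t_c/3$.
\item $t_c+t_g+\E[X^2+3Y^2]\leq 1$.
\end{enumerate}
\end{lemma}

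\begin{proof}
(1) At most $(1-\sigma-\gamma)n^2/2$ pairs are uncovered in $H'$, and each is charged at most $n/18$ times. This gives the first bound.

The second is essentially de Caen's bound \cite{dC83}. Let $e=xyz$ lie in a cyclic component. The neighborhoods in $H'$ of its three pairs are disjoint: a vertex $v\in N(xz)\cap N(yz)$ would allow the moves $xyz\to vyz\to vxz\to yxz$, which realize a transposition. So the three degrees sum to at most $n$, and their reciprocals sum to at least $9/n$. Add this over all edges of cyclic components. Each pair they cover contributes exactly 1, so there are at most $\frac n9\cdot(\gamma-\phi)\frac{n^2}2$ such edges.

(2) A cherry with tip $z$ is determined by a blue pair of red inneighbors of $z$. The number of these cherries is therefore at most
\begin{equation}\label{eq:tip-count}
\min\big(Z(z)^2,\beta\big)\,\frac{n^2}2\leq Z(z)\sqrt\beta\;\frac{n^2}2.
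\end{equation}
Summing over $z$ gives $t_c\leq3\alpha\sqrt\beta$. Likewise, a vertex in $gn$ green pairs lies in at most $\min(g^2,\gamma)n^2/2\leq g\sqrt\gamma\,n^2/2$ green edges. Summing over vertices counts each green edge three times and gives $t_g\leq\gamma^{3/2}$. The same argument applies to $t_f$.

(3) In a cherry, each of the two vertices other than the tip is incident to a blue pair and an outgoing red pair. So $2\cdot t_cn^3/6\leq n^3\E[XY]$. The second bound follows because $X+Y\leq1$ gives $X^2\leq X-XY$.

(4) Choose vertices $x,y,z$ independently and uniformly. The event that $xyz\in E(H')$ has probability $t_c+t_g$. The event that $xy$ and $xz$ are both blue has probability $\E[X^2]$. For each of $x,y,z$, the event that it sends red pairs to both of the others has probability $\E[Y^2]$. These five events are disjoint. Indeed, an edge of $H'$ has neither two blue pairs nor two red pairs leaving one vertex, and any two of the last four events disagree about the color or direction of some pair.
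\end{proof}

\subsection{Proof of Proposition~\ref{prop:link}}

We must show that $d\leq\frac12$. Put $a=\sqrt{1-\sigma}$. Then $\gamma\leq a^2$, so parts (1) and (2) of Lemma~\ref{lem:ineqs} give
\begin{equation}\label{eq:rest}
t_g+2t_0\leq a\gamma+\tfrac13(a^2-\gamma)\leq\max\big(a,\tfrac13\big)\,a^2.
\end{equation}
The same two parts, with the AM--GM inequality $\alpha^2\beta\leq(\sigma/3)^3$, give
\begin{equation}\label{eq:nonfull}
d-t_f=t_c+(t_g-t_f)+t_0\leq\sigma\sqrt{\sigma/3}+\tfrac13(1-\sigma-\phi).
\end{equation}

\medskip\noindent\textit{Case 1: $a\leq\frac38$.}
Since $X^2+3Y^2\geq2\sqrt3\,XY\geq\frac{24}7XY$, parts (3) and (4) give $\frac{15}7t_c+t_g\leq1$. By \eqref{eq:rest},
\[
d\leq\frac7{15}+\frac8{15}(t_g+2t_0)\leq\frac7{15}+\frac8{15}\Big(\frac38\Big)^3=\frac{95}{192}<\frac12.
\]

\medskip\noindent\textit{Case 2: $\frac38\leq a\leq\frac12$.}
Put $s=1-a$. By \eqref{eq:rest}, $t_g+2t_0\leq a^3$. It is enough to prove that
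\begin{equation}\label{eq:goal}
2t_c+t_g\leq 6as^2+a^3,
\end{equation}
since adding the two bounds gives $d\leq 3as^2+a^3=\frac12-\frac12(s-a)^3\leq\frac12$.

As $t_g\leq a^3$, we may assume that $t_c>3as^2$. Part (2) says that $t_c\leq h(\sqrt\beta)$, where $h(x)=\frac32x(1-a^2-x^2)$. We have $h(s)=3as^2$, and $h$ is decreasing for $x\geq s$ because $1-a^2=s^2+2as\leq3s^2$. Hence $\beta\leq s^2$, and part (3) gives $\E[X^2]\leq s^2-as^2=s^3$.

Let $\rho=a/s\geq\frac35$, and note that $3\rho^2\geq1$ and $2\rho\geq1$. Expanding $3(Y-\rho X)^2\geq0$, we obtain
\begin{align*}
\E[X^2+3Y^2]&\geq6\rho\,\E[XY]-(3\rho^2-1)\E[X^2]\geq2\rho t_c-(3\rho^2-1)s^3\\
&=2\rho(t_c-3as^2)+3a^2s+s^3\geq t_c-3as^2+3a^2s+s^3.
\end{align*}
Substituting this into part (4) and writing $1=(a+s)^3$ yields \eqref{eq:goal}.

\medskip\noindent\textit{Case 3: $a\geq\frac12$.}
Now $\sigma\leq\frac34$, so \eqref{eq:nonfull} gives $d-t_f\leq(1-\phi)/2$. If $\phi\leq\frac14$, then $t_f\leq\phi^{3/2}\leq\phi/2$, and $d\leq\frac12$. If $\phi>\frac14$, we use the hypothesis on flexible edges, which implies $t_f\leq d/4$. Then $\frac34d\leq d-t_f<\frac38$, so again $d\leq\frac12$.\qed

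\subsection{Proof of Theorems~\ref{thm:density} and~\ref{thm:hom}}\label{subsec:finish}

Let $G$ be a $\CL$-hom-free 4-graph on $n$ vertices, and let $p(w)$ be the number of edges of which $w$ is a pivot. By Lemma~\ref{lem:pivot},
\begin{equation}\label{eq:average}
\sum_wp(w)\leq e(G)=\frac14\sum_w\deg(w).
\end{equation}
So some vertex $w$ has $p(w)\leq\deg(w)/4$. Proposition~\ref{prop:link}, applied to $\LL(w)$, gives $\deg(w)\leq(n-1)^3/12$. Removing $w$ and repeating, we find that
\[
e(G)\leq\sum_{j=0}^{n-1}\frac{j^3}{12}=\frac{n^2(n-1)^2}{48}.
\]
This is Theorem~\ref{thm:hom}. Theorem~\ref{thm:density} now follows from Lemmas~\ref{lem:lower} and~\ref{lem:supersat}.\qed

\section{The Extremal Hypergraphs}\label{sec:exact}

We now prove Theorem~\ref{thm:exact}, following the stability method of Simonovits \cite{Si68}. We work with sequences of hypergraphs on $n\to\infty$ vertices. ``Almost all'' means all but an $o(1)$-fraction, and two $r$-graphs are \emph{close} if they differ in $o(n^r)$ edges. We view a function $f:V\to\{\pm1\}$ as a partition of $V$ into two \emph{sides}, and call it \emph{balanced} if both sides have size $n/2+o(n)$. Let $O_r(f)$ be the $r$-graph of those $r$-sets on which the product of $f$ is $-1$. Thus $O_4(f)$ is complete oddly bipartite.

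\subsection{Preliminaries}

\begin{lemma}\label{lem:link-stability}
Suppose that a 3-graph $H$ has density at least $\frac12-o(1)$, and that the fraction of its edges that are $2000$-flexible is at most $\frac14+o(1)$. Then this fraction is $\frac14+o(1)$, and $H$ is close to $O_3(f)$ for some balanced $f$.
\end{lemma}

\begin{proof}
We keep the notation of Section~\ref{sec:density}. Cases 1 and 2 made no assumption on flexible edges, and their bounds force $a\geq\frac12-o(1)$. So $\sigma\leq\frac34+o(1)$, and \eqref{eq:nonfull} gives
\[
\frac38-o(1)\leq d-t_f\leq\frac{1-\phi}2-\frac{1-\sigma-\phi}6+o(1).
\]
Hence $\phi\leq\frac14+o(1)$ and $t_f\leq\phi/2+o(1)$. As $d\geq\frac12-o(1)$, we must have $\sigma+\phi\to1$. It follows that $\sigma\to\frac34$, $\phi\to\frac14$, $d\to\frac12$, and $t_f\to\frac18$, which proves the first assertion. By Lemma~\ref{lem:ineqs}(1), $t_c\to\frac38$. The AM--GM inequality used in \eqref{eq:nonfull} is therefore asymptotically tight, so $\alpha,\beta\to\frac14$.

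By averaging, some $z$ with $Z(z)>0$ is the tip of at least $\frac{t_c}{3\alpha}Z(z)\frac{n^2}2$ cherries. Since $\frac{t_c}{3\alpha}\to\frac12$, comparison with the left side of \eqref{eq:tip-count} shows that $Z(z)\to\frac12$. So the set $B$ of red inneighbors of $z$ has size $n/2+o(n)$ and spans $n^2/8-o(n^2)$ blue pairs. That is, the blue graph is close to the clique on $B$. In the same way, the graph of pairs covered by full components is close to a clique on a set $A$ of size $n/2+o(n)$.

These two graphs are edge-disjoint, so after adjusting $o(n)$ vertices, $A$ and $B$ partition $V(H)$. Almost all red pairs then join $A$ to $B$. Thus almost every edge of $H$ has three vertices or one vertex in $A$. As $d\to\frac12$, we may take $f=-1$ on $A$ and $f=1$ on $B$.
\end{proof}

\begin{lemma}\label{lem:resample}
Fix $k$, and let $h:V^k\to\{\pm1\}$ be symmetric. Suppose that resampling the last coordinate of a uniformly random point changes $h$ with probability $o(1)$. Then $h$ takes the same value at almost all points.
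\end{lemma}

\begin{proof}
Resample the $k$ coordinates in turn. This shows that $h$ agrees at two independent random points with probability $1-o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

Let $G$ be a $\CL$-hom-free 4-graph of maximum size on an $n$-set $V$, where $n\to\infty$ and $L$ may depend on $n$. By Lemma~\ref{lem:lower}, $e(G)\geq\eopt(n)$. It suffices to show that $G$ is complete oddly bipartite once $n$ is large.

Replacing a vertex $w$ by a clone of another vertex $v$ gives a 4-graph that maps homomorphically to $G$, and is thus $\CL$-hom-free. By maximality, $\deg(w)\geq\deg(v)-\binom n2$. Hence
\begin{equation}\label{eq:mindeg}
\deg(w)\geq n^3/12-o(n^3)\quad\text{for every }w\in V.
\end{equation}

\begin{claim}\label{claim:close}
$G$ is close to $O_4(f)$ for some balanced $f$.
\end{claim}

\begin{proof}
Applying Lemma~\ref{lem:link-stability} to the link of a vertex minimizing $p(w)/\deg(w)$ shows that all these ratios are at least $\frac14-o(1)$. By \eqref{eq:average} and \eqref{eq:mindeg}, almost all of them are $\frac14+o(1)$. So for almost all $w$, the link $\LL(w)$ is close to $O_3(f_w)$ for some balanced $f_w$.

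Define $F:V^4\to\{\pm1\}$ to be $-1$ on the edges of $G$ and $1$ elsewhere. For almost all $(w,x,y,z,z')$, the links of $w$ and $x$ give
\[
F(w,x,y,z)F(w,x,y,z')=f_w(z)f_w(z')=f_x(z)f_x(z').
\]
By averaging over $x$, there is a balanced $f$ such that $f_w(z)f_w(z')=f(z)f(z')$ for almost all $(w,z,z')$. Now Lemma~\ref{lem:resample} applies to $F(w,x,y,z)f(w)f(x)f(y)f(z)$, and shows that $G$ is close to $O_4(f)$ or to its complement. In the latter case, almost all 4-subsets of a side are edges, so $G$ contains a complete 4-graph on five vertices. There, any two tokens can be exchanged in three moves, contrary to Lemma~\ref{lem:cycle}.
\end{proof}

Let $G'$ be the 9-core of $G$, and let $U$ be the set of triples uncovered in $G'$. If $g$ is any balanced partition, each triple lies in $n/2+o(n)$ edges of $O_4(g)$, and each edge contains four triples. Therefore
\begin{equation}\label{eq:U}
e(G)-e(G')\leq\frac n9|U|\qquad\text{and}\qquad|E(O_4(g))\setminus E(G')|\geq\Big(\frac18-o(1)\Big)n|U|.
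\end{equation}
Taking $g=f$ gives $(\frac18-o(1))n|U|\leq\frac n9|U|+o(n^4)$. So $|U|=o(n^3)$, and $G'$ is close to $O_4(f)$. From now on, all moves take place in $G'$.

Let $e$ be an edge of both $G'$ and $O_4(f)$, and let $z$ be the vertex of $e$ that is alone on its side. Call $e$ \emph{standard} if some $v\notin e$ satisfies $e-x+v\in E(G')$ for all three $x\in e-z$. Call a triple \emph{standard} if it lies in a standard edge. Since $G'$ is close to $O_4(f)$, almost all edges of each are standard, and so are almost all triples.

In a standard edge, any two tokens on $e-z$ can be exchanged via $v$. Also $|\Gamma(e)|<24$, by Lemmas~\ref{lem:cycle} and~\ref{lem:diameter}, as $8\cdot9^3\leq6000$. Since $S_3$ is a maximal subgroup of $S_4$, the group $\Gamma(e)$ is exactly the stabilizer of $z$. Moving the four tokens in turn shows that every component of $G'$ has at least $(n/9)^4/24$ edges, so it contains a standard edge. Thus Lemma~\ref{lem:tip} gives every edge of $G'$ a tip, and the tip of a standard edge is its lone vertex $z$.

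For $x\in e\in E(G')$, put $\chi_e(x)=-1$ if $x$ is the tip of $e$, and $\chi_e(x)=1$ otherwise. We have the following properties.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The product of $\chi_e$ over $e$ is $-1$.
\item If $e$ and $e'$ share a triple, then $\chi_e$ and $\chi_{e'}$ agree on it.
\item If $e$ contains a standard triple $xyz$, then $\chi_e(y)\chi_e(z)=f(y)f(z)$.
\end{enumerate}
Here (c) follows from (b), because $\chi_e=\pm f$ on a standard edge $e$.

\begin{claim}\label{claim:sign}
There is a function $g:V\to\{\pm1\}$ such that, for each $v\in V$, all but $o(n^2)$ pairs $(x,y)$ have the following property: every edge $e$ of $G'$ containing $vxy$ satisfies $\chi_e(v)\chi_e(x)=g(v)f(x)$.
\end{claim}

\begin{proof}
Fix $v$; all error terms will be uniform in $v$. Let $H_v$ be the 3-graph of standard triples $xyz$ with $e=vxyz\in E(G')$. For such a triple, (a) and (c) give
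\begin{equation}\label{eq:sign}
\chi_e(v)\chi_e(x)=-f(y)f(z).
\end{equation}
By (b), the left side does not depend on $z$. So the neighborhood of each pair $xy$ in $H_v$ lies within one side of $f$. If $u_v$ triples of $U$ contain $v$, it follows that
\[
e(H_v)\leq\frac13\Big(\frac{n^2}2-u_v\Big)\Big(\frac n2+o(n)\Big)=\frac{n^3}{12}-\frac{nu_v}6+o(n^3).
\]
On the other hand, a deleted edge $e\ni v$ was charged either to one of these $u_v$ triples or to $e-v\in U$. So at most $nu_v/9+o(n^3)$ edges at $v$ were deleted, and \eqref{eq:mindeg} gives
\[
e(H_v)\geq\frac{n^3}{12}-\frac{nu_v}9-o(n^3).
\]
Hence $u_v=o(n^2)$ and $e(H_v)=n^3/12+o(n^3)$. Almost every pair therefore has almost a whole side as its neighborhood in $H_v$.

Define $F_v:V^3\to\{\pm1\}$ to be $-1$ on the edges of $H_v$ and $1$ elsewhere. By the last paragraph, Lemma~\ref{lem:resample} applies to $F_v(x,y,z)f(x)f(y)f(z)$. Let $g(v)$ be the value this function takes at almost all points. For almost every $(x,y)$, there is then a $z$ with $xyz\in E(H_v)$ and $-f(y)f(z)=g(v)f(x)$. The claim follows from \eqref{eq:sign} and (b).
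\end{proof}

\begin{claim}\label{claim:contained}
$G'\subseteq O_4(g)$.
\end{claim}

\begin{proof}
Let $u,v$ be distinct vertices of an edge $e$ of $G'$. Moving the other two tokens in turn, we reach an edge $e'=uvxy$ for at least $(n/9)^2$ pairs $(x,y)$. One of these pairs has the property in Claim~\ref{claim:sign} for both $u$ and $v$. By (b),
\[
\chi_e(u)\chi_e(v)=\chi_{e'}(u)\chi_{e'}(x)\cdot\chi_{e'}(v)\chi_{e'}(x)=g(u)g(v).
\]
Apply this to two complementary pairs in $e$. By (a), the product of $g$ over $e$ is $-1$.
\end{proof}

If the sides of $g$ have sizes $n_1$ and $n_2$, then $e(O_4(g))\leq(n^4-(n_1-n_2)^4)/48$. Since $e(G')=n^4/48-o(n^4)$, Claim~\ref{claim:contained} shows that $g$ is balanced. So \eqref{eq:U} gives
\[
e(O_4(g))\leq e(G)\leq e(G')+\frac n9|U|\leq e(O_4(g))-\Big(\frac18-\frac19-o(1)\Big)n|U|.
\]
For large $n$, this forces $U=\emptyset$. Then $G=G'\subseteq O_4(g)$, and $G=O_4(g)$ by maximality.\qed

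\section{Concluding Remarks}\label{sec:remarks}

Proposition~\ref{prop:link} is sharp. Take all triples with an odd number of vertices in a set $A$ of size $an$. This 3-graph has density $\frac12+\frac12(2a-1)^3+o(1)$, and its flexible edges are those inside $A$. As $a$ decreases to $\frac12$, the limiting density stays above $\frac12$, while the fraction of flexible edges tends to $\frac14$.

We have not optimized the bound $L\geq24000$, which comes from the crude estimate in Lemma~\ref{lem:diameter}. In view of \cite{CHLZZ26}, it would be interesting to determine the odd lengths $L$ for which $\pi(\CL)=\frac12$.

Sankar \cite{Sa26} conjectures that complete oddly bipartite $r$-graphs are extremal for every even $r$ and all large $L$ coprime to $r$. The arguments of Section~\ref{sec:tokens} extend to larger $r$, but the averaging in \eqref{eq:average} is then wasteful: for $r=6$, an edge with three vertices on each side has no pivot. A further idea seems to be needed there.

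\begin{thebibliography}{99}

\bibitem{BLLP25}
L.~Bodn\'ar, J.~Le\'on, X.~Liu, and O.~Pikhurko, \emph{The Tur\'an density of short tight cycles}, arXiv:2506.03223 (2025).

\bibitem{dC83}
D.~de Caen, \emph{Extension of a theorem of Moon and Moser on complete subgraphs}, Ars Combin. \textbf{16} (1983), 5--10.

\bibitem{CHLZZ26}
W.~Chen, J.~Hou, X.~Liu, Y.~Zhang, and H.~Zhao, \emph{Tur\'an numbers of 4-uniform tight even cycles minus one edge}, arXiv:2606.22828 (2026).

\bibitem{DLPV26}
M.~Dvo\v r\'ak, B.~Lidick\'y, F.~Pfender, and J.~Volec, \emph{The codegree-squared density of tight cycles}, arXiv:2612.00820 (2026).

\bibitem{Er64}
P.~Erd\H os, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{FV12}
V.~Falgas-Ravry and E.~R. Vaughan, \emph{Tur\'an $H$-densities for 3-graphs}, Electron. J. Combin. \textbf{19} (2012), no.~3, P40.

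\bibitem{KLP24}
N.~Kam\v cev, S.~Letzter, and A.~Pokrovskiy, \emph{The Tur\'an density of tight cycles in three-uniform hypergraphs}, Int. Math. Res. Not. IMRN (2024); arXiv:2209.08134.

\bibitem{Ke11}
P.~Keevash, \emph{Hypergraph Tur\'an problems}, Surveys in Combinatorics 2011, Cambridge Univ. Press, 2011, pp.~83--139.

\bibitem{Sa26}
M.~Sankar, \emph{The Tur\'an density of 4-uniform tight cycles}, Adv. Comb. 2026:4; arXiv:2411.01782.

\bibitem{Si68}
M.~Simonovits, \emph{A method for solving extremal problems in graph theory, stability problems}, Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic Press, 1968, pp.~279--319.

\end{thebibliography}

\end{document}
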